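\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Rem}{Remark}[section]
\newcommand{\Hil}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\Pt}{P^{\mathrm t}}
\newcommand{\lor}{\mathfrak l}
\newcommand{\bs}{\boldsymbol}
\newcommand{\ua}{\underline a}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{\bfseries On the uniqueness of momentum operator\\ in quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The momentum operator obtained by integrating an energy--momentum tensor is compared with the generator of translations, without postulating the Heisenberg relations. The setting is a four-dimensional Wightman theory with polynomial energy bounds and finitely many fields below each dimension. Every local symmetric conserved tensor of dimension four is shown to determine a splitting of the representation of the Poincar\'e group into commuting factors of positive energy. Its momentum and angular momentum are real linear combinations of the generators of these factors. Hence the canonical momentum is unique up to normalization, unless the theory contains decoupled subsystems. No mass gap, scattering theory, scale invariance or conformal invariance is assumed.
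\end{abstract}

\section{Introduction}

A system of quantum fields can be given a momentum operator in two ways. One may integrate a conserved energy--momentum tensor over space, which gives the \emph{canonical} momentum $P_\mu$. Or one may differentiate the unitary representation of translations, which gives the \emph{translation} momentum $\Pt_\mu$. Iliev~\cite{Iliev} found that the two differ by a constant vector, provided the fields are irreducible and $P_\mu$ obeys the Heisenberg relations. He stressed that these relations are an additional postulate. We drop the postulate and find what $P_\mu$ can be without it. The answer is
\[
\Pt_\mu=\sum_{k=1}^r P^{(k)}_\mu,\qquad P_\mu=\sum_{k=1}^r\lambda_kP^{(k)}_\mu ,
\]
with real numbers $\lambda_k$ and separately conserved momenta $P^{(k)}$ of positive energy. Every term with $\lambda_k\ne0$ has its own local energy--momentum tensor, and these tensors commute with each other at all separations.

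The paper is arranged as follows.

Sect.~\ref{S2} fixes the hypotheses, constructs the canonical momentum and derives its first properties. Sect.~\ref{S3} reviews the earlier answers to the problem and states ours. The proof occupies Sect.~\ref{S4}. Sect.~\ref{S5} lists the results and gives examples that mark their limits.

Spacetime is the 4-dimensional Minkowski space with signature $(+\,-\,-\,-)$, and $\hbar=c=1$. We work in the Heisenberg picture, on a separable Hilbert space $\Hil$ with vacuum $\Omega$, and put $\vev A=\langle\Omega,A\Omega\rangle$. Boldface letters are 3-vectors, and $T_{ab}=T_{\mu\nu}a^\mu b^\nu$ for 4-vectors $a,b$. The Lorentz algebra is $\mathfrak l$. Elements of the Poincar\'e algebra are vector fields $\xi(x)=Xx+a$ with $X\in\mathfrak l$, and the bracket is such that $[X,a]=Xa$. By the Poincar\'e group we mean the universal cover of its identity component.

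\section{The canonical and the translation momentum operators}\label{S2}

Let $U$ be the representation of the Poincar\'e group on $\Hil\ne\mathbb C\Omega$. The translation momentum is defined by $U(a)=e^{ia\cdot\Pt}$. Its spectrum lies in the closed forward cone, and only the multiples of $\Omega$ are translation invariant. Let $H=\Pt_0$, let $E_b$ be the spectral projection of $H$ for $[0,b]$, and let $\D=\bigcap_n\operatorname{dom}H^n$.

As in~\cite{FH}, a field at the origin is a continuous sesquilinear form $\phi$ on $\D$, and $\phi(x)=U(x)\phi U(x)^{-1}$. We say that $\phi$ has \emph{dimension at most} $\Delta\ge0$ if
\begin{equation}\label{dim}
\|E_b\phi E_b\|\le Cb^\Delta\qquad(b\ge1).
\end{equation}
For a test function $f$, and for $b\ge 1$ and integers $n,N\ge1$, this implies%
\footnote{If $B=E_bB(E_{2^{n+1}b}-E_{2^nb})$, then $BH=HB-[H,B]$ gives $(2^n-1)b\|B\|\le\|[H,B]\|$. Apply this $N$ times and use $[H,\phi(f)]=i\phi(\partial_0f)$.}
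\begin{equation}\label{off}
\|E_b\,\phi(f)\,(E_{2^{n+1}b}-E_{2^nb})\|\le C(2^{n+1}b)^\Delta(2^{n-1}b)^{-N}\|\partial_0^Nf\|_1 .
\end{equation}
The same holds for $\phi^*$. So $\phi(f)$ maps $\D$ continuously into itself, even if it is smeared only along a timelike line.

The system is generated by finitely many Wightman fields $\varphi_i$, each obeying~\eqref{dim} for some $\Delta$. Let $\V$ be the span of all finite Lorentz multiplets of fields that obey such a bound and are local, in the Bose or Fermi sense, relative to the $\varphi_i$. Let $\V_\Delta$ consist of its elements of dimension at most $\Delta$. Let $\A$ be the $*$-algebra generated by the fields of $\V$, smeared with smooth functions of compact support in spacetime or on timelike lines.

We use two classical facts~\cite{SW}. By Borchers' theorem, the fields of $\V$ are mutually local. By the Reeh--Schlieder theorem, $\Omega$ is cyclic for the fields in any open region, so a field or an element of $\A$ that annihilates $\Omega$ is zero. We also assume that%
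\footnote{This is the usual finiteness of the number of composite fields of bounded dimension. For its relation to phase space conditions, see~\cite{Bos}. It is first needed in Subsect.~\ref{split}.}
\begin{equation}\label{fin}
\dim\V_\Delta<\infty\quad\text{for every }\Delta .
\end{equation}

By an \emph{energy--momentum tensor} we mean any Hermitian tensor field with
\begin{equation}\label{T}
T_{\mu\nu}=T_{\nu\mu}\in\V_4,\qquad\partial^\mu T_{\mu\nu}=0,\qquad\vev{T_{\mu\nu}}=0 .
\end{equation}
Nothing is required of its charges.%
\footnote{The last condition is met by subtracting a multiple of $\eta_{\mu\nu}$. A non-symmetric Noether tensor with a spin density of dimension three may be replaced by its Belinfante tensor, which has the same momentum. In a dilation invariant theory with polynomial energy bounds, a field of scaling dimension four lies in $\V_4$ automatically.}

Call an operator or a form $\chi$ on $\D$ \emph{localized} if it commutes with all Bose fields smeared in the spacelike complement of some bounded set. Operators and their adjoints are understood to preserve $\D$. A conserved Hermitian current $j$, built from Bose fields with smooth coefficients, acts on such $\chi$ by
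\begin{equation}\label{charge}
\delta_j\chi=i[j^0(\alpha),\chi],\qquad\alpha(x)=h(x^0)\theta(\bs x).
\end{equation}
Here $h$ and $\theta$ are real, smooth and compactly supported, $\int h=1$, and $\theta=1$ on a large enough ball. By Gauss' theorem the result depends neither on $\alpha$ nor on the Lorentz frame; see~\cite{Orz}.

We write $\delta_\xi$ for the derivation given by $j^\mu=T^{\mu\nu}\xi_\nu$, and $d_\xi$ for the infinitesimal Poincar\'e transformation given by $U$. Thus $d_a\phi=a\cdot\partial\phi$. Covariance gives
\begin{gather}
[d_\xi,\delta_\zeta]=\delta_{[\xi,\zeta]},\label{cov}\\
\delta_\xi\bigl(\phi(x)\bigr)=(\delta_X\phi)(x)+\xi^\mu(x)\,(\delta_\mu\phi)(x),\qquad\xi(x)=Xx+a,\label{act}
\end{gather}
where $\delta_\mu$ belongs to the $\mu$th basis vector. Like the $d_\xi$, these derivations obey
\begin{equation}\label{count}
\delta_X\V_\Delta\subset\V_\Delta,\qquad\delta_a\V_\Delta\subset\V_{\Delta+1}.
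\end{equation}
Indeed, $\delta_\xi\phi$ may be computed with $b\alpha(bx)$ in place of $\alpha(x)$, for any $b$. This shows that it is local. The test function $f$ of $T$ then has $\|\partial_0^Nf\|_1=C_Nb^{N-4+\epsilon}$, with $\epsilon=0$ for $\xi=X$ and $\epsilon=1$ for $\xi=a$. In $E_b[T(f),\phi]E_b$, insert $1=E_{2b}+\sum_{n\ge1}(E_{2^{n+1}b}-E_{2^nb})$ between the two factors. By~\eqref{dim} and~\eqref{off} the norm is at most $C'b^{\Delta+\epsilon}\sum_{n\ge0}2^{n(4+\Delta-N)}$. Taking $N>4+\Delta$ proves~\eqref{count}.

Next we need some facts on two-point functions. Define measures $\mu_{\phi,\psi}$ and $\mu_\phi=\mu_{\phi,\phi}$ by
\[
\langle\phi(y)\Omega,\psi(x)\Omega\rangle=\int e^{ip\cdot(x-y)}\,d\mu_{\phi,\psi}(p).
\]
Let $\ell,\bar\ell=(1,\pm1,0,0)/\sqrt2$, and let $e,e'$ be the unit vectors of the axes 2 and 3. Let $B_\rho$ be the boost with $B_\rho\ell=\rho\ell$ and $B_\rho\bar\ell=\rho^{-1}\bar\ell$. A field has \emph{weight} $w$ if $U(B_\rho)\phi U(B_\rho)^{-1}=\rho^w\phi$. Every field is a finite sum of fields of definite weight. Introduce the null rotations
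\[
Lx=(e\cdot x)\ell-(\ell\cdot x)e,\qquad L'x=(e'\cdot x)\ell-(\ell\cdot x)e' .
\]
For $\xi=L,L',\ell$, both $d_\xi$ and $\delta_\xi$ raise the weight by one.

If $\phi$ has weight $w$ and $d_L\phi=d_{L'}\phi=0$, then away from $p=0$ its measure has the K\"all\'en--Lehmann form%
\footnote{The measure $(\ell\cdot p)^{-2w}\mu_\phi$ is invariant under the group generated by $B_\rho$, $L$ and $L'$. This group acts simply transitively on $\{p^2=s,\ \ell\cdot p>0\}$ and preserves $dm_s$. The remaining open ray has zero spectral projection, since its rotated copies give uncountably many orthogonal, unitarily equivalent projections. In particular $\ker(\ell\cdot\Pt)=\mathbb C\Omega$.}
\begin{equation}\label{KL}
d\mu_\phi=(\ell\cdot p)^{2w}\,d\varrho_\phi(s)\,dm_s(p),
\end{equation}
where $dm_s=d^3\bs p/2p_0$ on the shell $p^2=s$. The integral of $(\ell\cdot p)^{2w}dm_s$ over $p_0\le b$ is $O(b^{2w+2})$. It vanishes for $s>b^2$, and it is at least $cb^{2w+2}$, $c>0$, for $s\le b^2/4$. For $\phi\in\V_\Delta$ we therefore have
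\begin{equation}\label{UV}
\varrho_\phi([0,s])\le Cs^{\Delta-w-1}\qquad(s\ge1).
\end{equation}
Applying this to vectors of highest weight, we obtain the unitarity bound
\begin{equation}\label{twist}
\text{every positive weight }w\text{ occurring in }\V_\Delta\text{ satisfies }w\le\Delta-1 .
\end{equation}
An irreducible multiplet of type $(j_1,j_2)$ is spanned by the Lorentz transforms of its component of weight $j_1+j_2$. So each of its components satisfies
\begin{equation}\label{IR}
\mu_\phi(0<p_0\le\varepsilon)=O(\varepsilon^{2\gamma})\quad(\varepsilon\to0)
\end{equation}
with $\gamma=j_1+j_2+1$. All components of $T$ satisfy~\eqref{IR} with $\gamma=3$. For the traceless part $\hat T$ this is the case $(1,1)$. For the trace it follows from $\partial_0T^\mu{}_\mu=-4\partial^\mu\hat T_{\mu0}$ and $|p_\mu|\le p_0$.

We can now show that $\delta_\xi$ leaves the vacuum invariant. Suppose that $\phi$ has weight $w$, that $\vev\phi=0$, and that~\eqref{IR} holds for some $\gamma>0$. Then for every test function $g$,
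\begin{equation}\label{weak}
\Psi_\rho:=\rho^{\gamma+w}\int g(x)\,\phi(\rho B_\rho x)\Omega\,d^4x\longrightarrow0\quad\text{weakly as }\rho\to\infty .
\end{equation}
In fact $\|\Psi_\rho\|^2=\rho^{2\gamma}\int|\hat g(\rho p)|^2d\mu_\phi$ is bounded. An integration by parts gives $\|\ell\cdot\Pt\,\Psi_\rho\|=O(\rho^{-2})$. So every weak limit point lies in $\mathbb C\Omega$, while $\Psi_\rho\perp\Omega$.

The maps $\rho B_\rho$ preserve the causal order, and their inverses are uniformly bounded for $\rho\ge1$. We may therefore evaluate~\eqref{charge} in the boosted frame with a dilated cutoff:
\begin{equation}\label{boosted}
\delta_j\chi=\frac i{\sqrt2}\sum_{c=\ell,\bar\ell}\rho^{3+w_c}\int\alpha(x)\,[\,c\cdot j(\rho B_\rho x),\chi\,]\,d^4x .
\end{equation}
Here $w_\ell=1$, $w_{\bar\ell}=-1$, and one $\alpha$ serves for all $\rho\ge1$. Note that $\rho B_\rho$ leaves $\ell\cdot x$ unchanged and multiplies $e\cdot x$ by $\rho$. For $\xi=L$ we have $c\cdot j=(e\cdot x)T_{c\ell}-(\ell\cdot x)T_{ce}$. On $\Omega$, each term in~\eqref{boosted} thus gives a vector~\eqref{weak} with $\gamma=3$. Hence
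\begin{equation}\label{vac}
\vev{\delta_\xi\chi}=0\quad\text{for every localized operator }\chi
\end{equation}
when $\xi=L$. The $\xi$ with this property form an ideal of the Poincar\'e algebra. The ideal generated by $L$ is the whole algebra, so~\eqref{vac} holds for all $\xi$.

A $*$-derivation $C$ of $\A$ with $\vev{CA}=0$ for all $A$ defines a skew-symmetric operator $A\Omega\mapsto(CA)\Omega$, which determines $C$. The \emph{canonical momentum} and \emph{angular momentum} are the symmetric operators on $\A\Omega$ given by
\begin{equation}\label{P}
iP_\mu A\Omega=(\delta_\mu A)\Omega,\qquad iM(X)A\Omega=(\delta_XA)\Omega .
\end{equation}
This is the precise meaning of $P_\mu=\int T_{0\mu}\,d^3\bs x$.%
\footnote{Use Requardt's cutoff $\alpha_R(x)=R^{-1}\alpha(x/R)$~\cite{Req}. For $A,B\in\A$ and large $R$ one has $\langle A\Omega,(T_{0\mu}(\alpha_R)-P_\mu)B\Omega\rangle=\langle B^*A\Omega,T_{0\mu}(\alpha_R)\Omega\rangle$. By~\eqref{IR} the last vector is bounded and its image under $H$ is $O(1/R)$. Being orthogonal to $\Omega$, it tends weakly to zero.}

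Let $\mathfrak g$ be the real Lie algebra generated by all $d_\xi$ and $\delta_\xi$. Its elements are $*$-derivations that preserve $\V$ and leave the vacuum invariant. For any derivation $C$ with these properties,
\begin{equation}\label{nil}
\text{if $C$ commutes with translations and is nilpotent on each field, then }C=0 .
\end{equation}
The reason is that $C(\phi(f))=(C\phi)(f)$ in this case, and a skew-symmetric operator that is nilpotent on $\phi(f)\Omega$ annihilates that vector. By~\eqref{twist}, nilpotency is automatic if $C$ raises the weight by more than it raises the dimension.

\section{Discussion}\label{S3}

The question can now be put exactly: which operators $P_\mu$ arise from tensors of the form~\eqref{T}?

In~\cite[Sect.~3]{Iliev} the Heisenberg relations $i[P_\mu,\varphi_i]=\partial_\mu\varphi_i$ are taken as given, and Schur's lemma then yields $P_\mu=\Pt_\mu+q_\mu$ with constant $q_\mu$. In our notation that hypothesis is $\delta_a=d_a$, and our normalization makes $q_\mu=0$. The commutativity of the $P_\mu$ is obtained in~\cite{Iliev} from the same relations, or from equal-time commutators. If neither is assumed, even the commutativity and the self-adjointness of the $P_\mu$ need proof. A conserved charge that annihilates the vacuum can fail to be self-adjoint~\cite{GR1}.

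Two lines of work dispense with the Heisenberg relations.

The first uses particles. It includes the Coleman--Mandula theorem~\cite{CM} and the field-theoretic results of Orzalesi, Sucher and Woo~\cite{OSW}, {\L}opusza\'nski~\cite{Lop}, and Garber and Reeh~\cite{GR1,GR2}. One determines a charge on one-particle states and then uses non-trivial scattering to compare its values on different particles. These arguments need asymptotic states. They do not reach theories with infraparticles or with no particles at all.

The second uses conformal symmetry. Maldacena and Zhiboedov~\cite[Sect.~8]{MZ} showed that a three-dimensional conformal theory with exactly two conserved currents of spin two has two decoupled stress tensors. They expected a similar result for more currents but did not prove it. The case of two tensors was recently rederived from conformal charge conservation identities in~\cite[Sect.~4.1]{BHJM}. Uniqueness of the tensor also appears as a simplifying hypothesis in Nakayama's account~\cite{Nak} of recent work on scale and conformal invariance in four dimensions.

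We know of no earlier result of this kind that is free of both particles and conformal symmetry. We shall prove the following one.

\medskip\noindent
{\itshape Let~\eqref{fin} hold and let $T$ be any tensor~\eqref{T}. There are distinct real numbers $\lambda_1,\dots,\lambda_r$ and mutually commuting non-trivial continuous unitary representations $U_1,\dots,U_r$ of the Poincar\'e group, each of positive energy and fixing $\Omega$, such that $U=U_1\cdots U_r$ and the following holds.
\begin{description}
\item[(A)] If $P^{(k)}$ and $M^{(k)}$ are the generators of $U_k$, then on $\A\Omega$
\begin{equation}\label{main}
\Pt_\mu=\sum_kP^{(k)}_\mu,\qquad P_\mu=\sum_k\lambda_kP^{(k)}_\mu,\qquad M(X)=\sum_k\lambda_kM^{(k)}(X).
\end{equation}
The $P_\mu$ are essentially self-adjoint, and their closures commute strongly.
\item[(B)] There are energy--momentum tensors $T^{(k)}$ with canonical momenta $\lambda_kP^{(k)}$. For $j\ne k$, the tensor $T^{(k)}$ commutes with $U_j$, and
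\begin{equation}\label{decouple}
[T^{(j)}_{\mu\nu}(x),T^{(k)}_{\kappa\lambda}(y)]=0\quad\text{for all }x,y .
\end{equation}
If $A_k$ is a polynomial in the smeared $T^{(k)}$, then $\vev{A_1\cdots A_r}=\vev{A_1}\cdots\vev{A_r}$.
\end{description}}

\begin{Rem}\upshape
Counting dimension minus boost weight is a known way to restrict charges and their commutators. It is used in~\cite{MZ}, and for integrals of the stress tensor over null lines in~\cite{CTT,CS}. The obstruction to the expected commutators is a field of weight three and dimension four. In~\cite{CS} such a field is treated by means of conformal unitarity bounds. The weaker bound~\eqref{twist} allows it. Removing it without conformal symmetry is the first and decisive step below.
\end{Rem}

\section{Inferences}\label{S4}

\subsection{The field of weight three}

Put $\tau=T_{\ell\ell}$ and $V=\delta_L\tau$. We claim that
\begin{equation}\label{V}
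V=0 .
\end{equation}
The Hermitian field $V$ has weight 3 and lies in $\V_4$. By~\eqref{twist} it is annihilated by $d_L$, $d_{L'}$ and $\delta_L$. So~\eqref{KL} applies to both $V$ and $\tau$, and~\eqref{UV} gives
\begin{equation}\label{masses}
\varrho_V([0,\infty))<\infty,\qquad\varrho_\tau([0,s])\le Cs\quad(s\ge1).
\end{equation}
Apply~\eqref{vac} to $V(y)\tau(x)$, first for translations and then for $\xi=L$. With~\eqref{act} and $\delta_LV=0$ we get
\begin{equation}\label{ward}
\nu_\lambda:=\mu_{V,\delta_\lambda\tau}=-\mu_{\delta_\lambda V,\tau},\qquad
\mu_V=-iL^\lambda{}_\kappa\frac{\partial\nu_\lambda}{\partial p_\kappa}.
\end{equation}
The idea is that at large momenta $\mu_V$ concentrates on the light cone, while $\mu_\tau$ does not. Since $\nu_\lambda$ is controlled by each of them, it must become negligible.

For a measure $\mu$ put $\mu^b(N)=b^{-n}\mu(bN)$. We take $n=8$ for $\mu_V$ and $\mu_\tau$, $n=9$ for $\nu_\lambda$, and $n=10$ for $\mu_{\delta_\lambda V}$ and $\mu_{\delta_\lambda\tau}$. By~\eqref{dim} and~\eqref{count}, the rescaled measures are bounded on each compact set $K$, uniformly in $b\ge1$. Split $K$ into the part $K_<$ where $p^2\le\varepsilon$ and the part $K_>$ where $p^2>\varepsilon$. For $b^2\varepsilon\ge1$, formulas~\eqref{KL} and~\eqref{masses} give
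\[
\mu^b_\tau(K_<)\le C_Kb^{-2}\varrho_\tau([0,b^2\varepsilon])\le C'_K\varepsilon,\qquad
\mu^b_V(K_>)\le C_K\varrho_V\bigl((b^2\varepsilon,\infty)\bigr)\xrightarrow[b\to\infty]{}0 .
\]
The Schwarz inequality, applied to the two expressions for $\nu_\lambda$, yields
\[
|\nu^b_\lambda|(K)\le\bigl(\mu^b_{\delta_\lambda V}(K)\,\mu^b_\tau(K_<)\bigr)^{1/2}+\bigl(\mu^b_V(K_>)\,\mu^b_{\delta_\lambda\tau}(K)\bigr)^{1/2}.
\]
Letting $b\to\infty$ and then $\varepsilon\to0$, we find $|\nu^b_\lambda|(K)\to0$. The second equation in~\eqref{ward} holds for the rescaled measures too, so $\mu^b_V\to0$ as a distribution. But by~\eqref{KL} and dominated convergence,
\[
\mu_V^b\longrightarrow\varrho_V([0,\infty))\,(\ell\cdot p)^6\,dm_0 .
\]
Thus $\varrho_V=0$. Also $\vev V=0$, because the weight is not zero. This proves~\eqref{V}.

\subsection{The components of the momentum commute}

Since $[\delta_\xi,\delta_j]=\delta_{\delta_\xi j}$, the derivation $2[\delta_L,\delta_\ell]$ is generated by the current $\delta_L(T^{\mu\nu}\ell_\nu)-\delta_\ell(T^{\mu\nu}(Lx)_\nu)$. By~\eqref{act} this current equals $G^\mu+uW^\mu$, where
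\[
u=\ell\cdot x,\qquad G_c=\delta_LT_{c\ell},\qquad W_c=\delta_\ell T_{ce}-\delta_eT_{c\ell}.
\]
The currents $W$ and $G+uW$ are conserved, so $\partial\cdot G=-W_\ell$. Moreover $G_\ell=V=0$. It follows that
\begin{equation}\label{jf}
j_f=f(u)W+f'(u)G
\end{equation}
is conserved for \emph{every} smooth real function $f$.

The derivations $\delta_{j_f}$ leave the vacuum invariant. To see this, insert~\eqref{jf} in~\eqref{boosted} and recall that $\rho B_\rho$ preserves $u$. The field $W_c$ has weight $w_c+1$. It is a component of a tensor of rank three, which contains only multiplets with $j_1+j_2\ge1$. So~\eqref{weak} applies to it with $\gamma=2$. The field $G_c$ has weight $w_c+2>0$, so $\vev{G_c}=0$ and~\eqref{weak} applies with $\gamma=1$. In both cases $\gamma+w=3+w_c$, as required.

The value of $\delta_{j_f}$ on $\phi(x)$ can be computed with a cutoff supported arbitrarily close to $x$. It therefore depends only on $f$ near $\ell\cdot x$. Let $B\in\A$ be built from fields in the slab $|u|<R$, and let $A\in\A$ be built from fields in $u>2R$. Choose $f(u)=u$ for $|u|\le R$ and $f(u)=0$ for $u\ge2R$. Then
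\[
0=\vev{\delta_{j_f}(AB)}=2\vev{A\,[\delta_L,\delta_\ell]B}.
\]
The vectors $A^*\Omega$ are dense, whence
\begin{equation}\label{Ll}
[\delta_L,\delta_\ell]=0 .
\end{equation}
Commuting this with $d_{\bar\ell}$ and using $L\bar\ell=-e$ gives $[\delta_e,\delta_\ell]=0$. The Lorentz transforms of $e\wedge\ell$ span all bivectors. Hence
\begin{equation}\label{comm}
[\delta_a,\delta_b]=0\quad\text{for all }a,b,\qquad\text{that is,}\qquad[P_\mu,P_\nu]=0 .
\end{equation}

\subsection{The algebra generated by the charges}

Let $*$ be the Hodge duality on $\mathfrak l$, with orientation chosen so that $*L=L'$ and $*L'=-L$. The maps $X\otimes a\mapsto Xa$ and $X\otimes a\mapsto(*X)a$ have as common kernel the real irreducible module $(\frac32,\frac12)\oplus(\frac12,\frac32)$. It contains $L\otimes\ell$. By~\eqref{Ll} and covariance we can therefore write
\[
[\delta_X,\delta_a]=\delta'_{Xa}+\delta''_{(*X)a}.
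\]
The derivations $\delta'_a,\delta''_a\in\mathfrak g$ raise the dimension by at most one. They commute with translations, by~\eqref{cov} and~\eqref{comm}.

Put $C_2=[\delta_L,\delta_{L'}]$ and $C_1=2\delta''_\ell$. One has $LL'=L'L=0$ and $L^2a=L'^2a=(\ell\cdot a)\ell$. The Jacobi identity then gives $[C_2,d_a]=(\ell\cdot a)C_1$, so that
\begin{equation}\label{C2}
C_2\bigl(\phi(x)\bigr)=(C_2\phi)(x)+(\ell\cdot x)(C_1\phi)(x).
\end{equation}
The commutator $[C_2,C_1]$ commutes with translations. It raises the weight by three and the dimension by at most one, so it vanishes by~\eqref{nil}.

Suppose that $C_2\phi=0$ and put $\psi=C_1\phi$. Then $C_2\psi=0$ as well. Invariance of the vacuum under $C_2$ and $C_1$, applied to $\psi^*(y)\phi(x)$, gives
\[
\ell\cdot(x-y)\,\vev{\psi^*(y)\psi(x)}=0 .
\]
So $\mu_\psi$ is invariant under shifts along $\ell$. As it is supported in the forward cone, it is zero. Thus $C_2\phi=0$ implies $C_1\phi=0$. Since $C_1$ and $C_2$ commute, $C_2^n\phi=0$ implies $C_1^n\phi=0$.

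Now $C_2$ is nilpotent on each field, since it raises the weight and does not raise the dimension. Hence so is $C_1$, and $C_1=0$ by~\eqref{nil}. Then $C_2$ commutes with translations, and $C_2=0$ by~\eqref{nil} again.

Write $\mathfrak l_{\mathbb C}=\mathfrak l_+\oplus\mathfrak l_-$ for the splitting into the types $(1,0)$ and $(0,1)$. The vector $L\wedge L'$ has weight two, so it generates the irreducible summand $\mathfrak l_+\otimes\mathfrak l_-$ of $\Lambda^2\mathfrak l_{\mathbb C}$. Therefore
\begin{equation}\label{chiral}
[\delta_X,\delta_Y]=0\qquad(X\in\mathfrak l_+,\ Y\in\mathfrak l_-).
\end{equation}

The rest of this subsection is algebra. Starting from $\delta^{[0]}_a=d_a$ and $\delta^{[1]}_a=\delta_a$, we construct Lorentz vectors $\delta^{[n]}_a\in\mathfrak g$ with
\begin{equation}\label{tower}
[\delta_X,\delta^{[n]}_a]=\delta^{[n+1]}_{Xa},\qquad[\delta^{[n]}_a,\delta^{[m]}_b]=0 .
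\end{equation}
For $n=0$ the first relation is~\eqref{cov}. If it holds for $n-1$, then~\eqref{chiral} gives
\[
[\delta_X,\delta^{[n]}_{Ya}]=[\delta_Y,\delta^{[n]}_{Xa}]\qquad(X\in\mathfrak l_+,\ Y\in\mathfrak l_-).
\]
This is a covariant linear function of $X\otimes Y\otimes a$. The left side shows that it vanishes on the summands with $j_2=\frac32$. The right side shows that it vanishes on those with $j_1=\frac32$. So it depends only on the $(\frac12,\frac12)$ component $XYa$, and we call it $\delta^{[n+1]}_{XYa}$. The vectors $Ya$ span $\mathbb C^4$, and so do the vectors $Xa$. This proves the first relation for $n$.

For the second relation put $\beta_{n,m}(a,b)=[\delta^{[n]}_a,\delta^{[m]}_b]$, so that $\beta_{0,0}=0$. Assume $\beta_{n,m}=0$ whenever $n+m=N-1$. Commuting with $\delta_X$ gives
\[
\beta_{n+1,m}(Xa,b)+\beta_{n,m+1}(a,Xb)=0 .
\]
Choosing $X$ with $Xb=0$, or with $Xa=0$, we see that each of the two bilinear maps vanishes on orthogonal pairs. So $\beta_{i,N-i}(a,b)=(a\cdot b)Z_i$ for some $Z_i\in\mathfrak g$. The displayed equation now says that all $Z_i$ are equal. Antisymmetry of the bracket gives $Z_0=-Z_N$, so they all vanish.

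\subsection{Splitting of the Poincar\'e group}\label{split}

Send $a\otimes t^n$ to $\delta^{[n]}_a$. The kernel of this map on $\R^4\otimes\R[t]$ is Lorentz invariant, so it equals $\R^4\otimes I$ for a subspace $I$. By~\eqref{tower}, $I$ is an ideal. Put $\mathcal R=\R[t]/I$, which is non-zero because $\Pt\ne0$.

Let $\mathfrak h\subset\mathfrak g$ be generated by the $d_X$ and $\delta_X$. These act on $\R^4\otimes\mathcal R$ as $X\otimes1$ and $X\otimes t$. We obtain a surjective homomorphism
\[
\pi\colon\mathfrak h\to\mathfrak l\otimes\mathcal R .
\]
Elements of $\ker\pi$ commute with translations and do not raise the dimension. By~\eqref{nil}, $\ker\pi$ has no non-zero element of positive weight, so it consists of Lorentz scalars. For $C\in\ker\pi$, the covariant map $X\mapsto[C,\delta_X]$ takes values in $\ker\pi$ and must then vanish. So $\ker\pi$ is central.

Now we use~\eqref{fin}. Choose $\Delta$ so that $\V_\Delta$ contains all $\varphi_i$ and $\partial_\mu\varphi_i$. Then $\mathfrak h$ acts faithfully on $\V_\Delta$,%
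\footnote{If an element of $\mathfrak g$ commutes with translations and annihilates all $\varphi_i$, its skew-symmetric operator vanishes on a dense subspace, so the element is zero. If $C\in\mathfrak h$ annihilates $\V_\Delta$, apply this first to $[C,d_a]$ and then to $C$.}
so $\mathfrak h$ and $\mathcal R$ are finite-dimensional. Let $\mathfrak k\subset\mathfrak h$ be generated by the $d_X$ and $\delta_X$ with $X\in\mathfrak{so}(3)$. Every $C\in\mathfrak k$ commutes with time translations, so
\begin{equation}\label{axis}
C\bigl(\phi(x^0,\bs0)\bigr)=(C\phi)(x^0,\bs0).
\end{equation}
By invariance of the vacuum, $\mu_{C\phi,\psi}+\mu_{\phi,C\psi}$ vanishes on test functions of $p_0$ alone. Thus $C$ is skew-symmetric for the positive definite scalar product
\begin{equation}\label{sp}
(\phi,\psi)=\int e^{-p_0}\,d\mu_{\phi,\psi}
\end{equation}
on $\V$. So $\mathfrak k$ is a compact Lie algebra, and so is its quotient $\pi(\mathfrak k)=\mathfrak{so}(3)\otimes\mathcal R$.

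A compact Lie algebra has no non-central abelian ideal and no ideal $\mathfrak{so}(3)\otimes\mathbb C$. Hence $\mathcal R$ has no nilpotent elements and no factor $\mathbb C$. This means that $\mathcal R\cong\R^r$, with $t$ corresponding to a list $(\lambda_1,\dots,\lambda_r)$ of distinct real numbers. The algebra $\mathfrak h=[\mathfrak h,\mathfrak h]$ is a central extension of the semisimple algebra $\mathfrak l^r$, so $\pi$ is an isomorphism. We conclude that $\mathfrak g$ is the direct sum of $r$ Poincar\'e algebras $\{d^{(k)}_\xi\}$, and
\begin{equation}\label{dec}
d_\xi=\sum_kd^{(k)}_\xi,\qquad\delta_\xi=\sum_k\lambda_kd^{(k)}_\xi .
\end{equation}
Defining $P^{(k)}$ and $M^{(k)}$ from $d^{(k)}$ as in~\eqref{P}, we get~\eqref{main}. It remains to integrate these operators.

By~\eqref{fin}, the action of $\mathfrak h$ on $\V$ integrates to a representation $S$ of $SL(2,\mathbb C)^r$. Let $\D_0$ be spanned by the vectors $\phi_1(h_1)\cdots\phi_n(h_n)\Omega$, with all fields smeared along the time axis. This space is dense.%
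\footnote{If $\Psi\perp\D_0$, the function $\langle\Psi,\phi_1(z_1)\cdots\phi_n(z_n)\Omega\rangle$, holomorphic in the forward tube, vanishes when all $\bs z_j=0$. So do all its derivatives, since $\V$ is closed under differentiation. The function is therefore zero, and $\Psi=0$ by cyclicity.}
By~\eqref{axis} it is a union of finite-dimensional $\mathfrak k$-invariant subspaces. So $\mathfrak k=\mathfrak{so}(3)^r$ integrates to a unitary representation $R$ of $SU(2)^r$ on $\Hil$. It fixes $\Omega$, commutes with $H$, and satisfies $R(g)\phi R(g)^{-1}=S(g)\phi$. On $\D_0$ it rotates each $\bs P^{(k)}$ by the $k$th entry of $g$.

Let $R_k$ be the rotation through $180^\circ$ about the third axis in the $k$th factor. Then
\begin{equation}\label{flip}
2P^{(k)}_1=\Pt_1-R_k\Pt_1R_k^{-1}
\end{equation}
on $\D_0$. Both sides are symmetric on $\A\Omega$, so the equality holds there too. Hence $\|P_1^{(k)}\Psi\|\le\|H\Psi\|$. By Lorentz covariance, $\|P^{(k)}_\mu\Psi\|\le C\|H\Psi\|$ for every $\mu$.

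The space $\A\Omega$ is dense and invariant under $e^{itH}$, so it is a core for $H$. The $P^{(k)}_\mu$ therefore extend to $\operatorname{dom}H$. They commute with $e^{itH}$, so they restrict to commuting bounded self-adjoint operators on each $E_b\Hil$. Consequently all their real linear combinations are essentially self-adjoint on $\A\Omega$ and commute strongly. For $\ua=(a_1,\dots,a_r)$ put
\[
U(\ua)=\exp\Bigl(i\sum_ka_k\cdot P^{(k)}\Bigr).
\]

The group $SL(2,\mathbb C)^r$ is generated by $SU(2)^r$ and the diagonal $SL(2,\mathbb C)$. Write an element $g$ as a word in these subgroups, and let $\mathcal U$ be the corresponding product of operators $R$ and $U$. Then
\[
\mathcal U\Omega=\Omega,\qquad\mathcal U\phi\,\mathcal U^{-1}=S(g)\phi,\qquad\mathcal U\,U(\ua)\,\mathcal U^{-1}=U(g\ua).
\]
If $g=1$, then $\mathcal U$ commutes with all $\phi(x)$ and fixes $\Omega$, so $\mathcal U=1$. Thus $\mathcal U$ depends only on $g$. We obtain commuting representations $U_k$ of the Poincar\'e group with product $U$. They are continuous, and their generators extend $P^{(k)}$ and $M^{(k)}$.%
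\footnote{The algebra $\mathfrak l^r$ has a basis of Lorentz conjugates of elements of $\mathfrak k$. Products of the corresponding continuous one-parameter groups give coordinates near the identity, which proves continuity. The rotation generators are essentially self-adjoint on $\D_0$, so they contain their symmetric extensions to $\A\Omega$. Conjugation and linearity give the other generators.}

The joint spectrum of the $P^{(k)}$ is invariant under independent Lorentz transformations of the $p_k$, and on it $\sum_kp_k$ lies in the closed forward cone. If some $p_k$ lay outside that cone, a boost of $p_k$ alone would make the total energy negative. So each $U_k$ has positive energy. This completes the proof of~(A).

\subsection{The decoupled subsystems}

From now on the $a_k=(0,\bs a_k)$ are spatial vectors. Put $\phi^{\ua}=U(\ua)\phi U(\ua)^{-1}$. This form obeys~\eqref{dim} with the same constant as $\phi$. We first show that for $\phi,\psi\in\V$, one of them a Bose field,
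\begin{equation}\label{loc}
[\phi^{\ua}(t,\bs0),\psi]=0\quad\text{for}\quad|t|<\min_k|\bs a_k| .
\end{equation}

Fix $\bs x$, vectors $\bs n_k$ with $|\bs n_k|\le1$, and $\Psi,\Psi'\in E_b\Hil$. Consider
\[
F(t,s)=\langle\Psi,[\phi^{s\underline n}(t,\bs x),\psi]\Psi'\rangle,
\]
a tempered distribution that is smooth in $s$. The $s$-derivatives of $\phi^{s\underline n}$ at $s=0$ belong to $\V$. So all $\partial_s^nF(t,0)$ vanish for $|t|<|\bs x|$. Positivity of the energies gives $|\sum_k\bs n_k\cdot\bs P^{(k)}|\le H$. So the Fourier transform $\hat F(\omega,\sigma)$ is supported in $|\sigma|\le|\omega|+2b$. These two properties imply%
\footnote{This is a variant of the double cone theorem~\cite{Bor} and of Boman's local vanishing theorem~\cite{Bom}. Here is a direct proof. Take $v>1$ and $\varpi=(v^2\omega^2+m^2)^{1/2}$, with $m$ so large that $|\sigma|<\varpi$ within distance one of the support of $\hat F$. There the Jacobi--Anger expansion reads
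\[
e^{is\sigma}=J_0(s\varpi)+2\sum_{n\ge1}i^n\,\bigl[\varpi^{-n}J_n(s\varpi)\bigr]\,\bigl[\varpi^n\cos\bigl(n\arccos(\sigma/\varpi)\bigr)\bigr].
\]
It converges with all derivatives, with bounds polynomial in $\omega$. Indeed, each derivative of $J_n(z)$ is $O((1+|z|)^Nn^{-N})$ for every $N$, and the $k$th derivative of the $n$th Chebyshev polynomial is at most $n^{2k}$ on $[-1,1]$. The second bracket is a polynomial in $\omega$ and $\sigma$. The first is entire in $\omega$, of exponential type $v|s|$, and bounded on the real axis. By the Paley--Wiener theorem, $F(\cdot,s)$ is a convergent sum of derivatives of $F$ at $s=0$, each convolved in $t$ with a distribution supported in $|t|\le v|s|$. So $F=0$ for $|t|+v|s|<|\bs x|$. Let $v\downarrow1$.}
\begin{equation}\label{cone}
F(t,s)=0\quad\text{for}\quad|t|+|s|<|\bs x| .
\end{equation}
To deduce~\eqref{loc}, conjugate with a suitable $R(g)$, which preserves $\V$, so that all $\bs a_k$ point in one direction. Take for $\bs x$ the longest of them, and put $s=\max|\bs a_k|-\min|\bs a_k|$. Then $\bs a_k=\bs x+s\bs n_k$ with $|\bs n_k|\le1$, and~\eqref{cone} gives~\eqref{loc}.

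Let $\Pi_k$ project on the vectors annihilated by all $P^{(j)}$ with $j\ne k$. Keep $\bs a_k=0$ and let all other $\bs a_j$ tend to infinity. Then $U(\ua)\to\Pi_k$ weakly.%
\footnote{Consider the subspace on which $P^{(j)}\neq0$ exactly for $j$ in a given set. By the independent Lorentz symmetries, the joint spectral measure of those $\bs P^{(j)}$ is absolutely continuous there. Apply the Riemann--Lebesgue lemma.}
Let $A,B\in\A$, with $B$ built from fields spacelike to the compact support of $f$. By~\eqref{loc}, $T^{\ua}(f)$ eventually commutes with $B$. Hence
\begin{equation}\label{limit}
\langle A\Omega,T^{\ua}(f)B\Omega\rangle\longrightarrow\langle B^*A\Omega,\Pi_kT(f)\Omega\rangle .
\end{equation}
The bounds~\eqref{dim} and~\eqref{off} are uniform in $\ua$, so the forms $T^{\ua}$ have weak limit points. The vectors $B\Omega$ are dense, so~\eqref{limit} shows that there is only one. Call it $T^{(k)}$.

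This limit is Hermitian and has dimension at most four. Formula~\eqref{limit} shows that it is local relative to the $\varphi_i$. Since $\Pi_k$ commutes with $U$ and fixes $\Omega$, the same formula shows that $T^{(k)}$ is a symmetric conserved tensor with zero vacuum expectation value. So it satisfies~\eqref{T}.

Let $j\ne k$. As a limit, $T^{(k)}$ is invariant under the spatial translations of $U_j$. By Lorentz covariance it is invariant under all translations of $U_j$. The fields in $\V_4$ with this invariance form a finite-dimensional space. The $j$th Lorentz group acts on it and preserves~\eqref{sp}, because its action on such fields commutes with translations. A finite-dimensional unitary representation of $SL(2,\mathbb C)$ is trivial. So $T^{(k)}(x)$ commutes with all of $U_j$.

Thus $U_k(a)$ translates $T^{(k)}$ and leaves $T^{(j)}$ fixed. The two tensors commute at spacelike separation, so they commute everywhere. This is~\eqref{decouple}. Further, $A_1^*\Omega$ is invariant under $U_2,\dots,U_r$, while $A_2\cdots A_r\Omega$ is invariant under $U_1$. The projections on these two invariant subspaces commute, and their product projects on $\Omega$. So $\vev{A_1\cdots A_r}=\vev{A_1}\vev{A_2\cdots A_r}$, and the factorization follows by induction.

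It remains to find the momentum of $T^{(k)}$. Applying~\eqref{vac} to $A\chi B$, with $A,B\in\A$, gives $\delta_\mu\chi=i[P_\mu,\chi]$ for every localized operator $\chi$. By~\eqref{loc} we may take $\chi=\phi^{-\ua}(f)$. As $U(\ua)$ commutes with $P_\mu$, it follows that
\[
\delta_\mu\phi=i\int h(x^0)\,[T^{\ua}_{0\mu}(x),\phi]\,d^4x\qquad\text{for every }\ua .
\]
By~\eqref{loc} the integrand is supported in the union of the $r$ sets $|\bs x+\bs a_k|\le|x^0|$. Let all the distances $|\bs a_j-\bs a_k|$ tend to infinity, so that these sets become disjoint on the support of $h$. Shifting $\bs x$ by $-\bs a_k$ in the $k$th set and using~\eqref{dec}, we obtain
\begin{equation}\label{sum}
\sum_k\lambda_kd^{(k)}_\mu\phi=\sum_ki[T^{(k)}_{0\mu}(\alpha),\phi]\qquad(\phi\in\V).
\end{equation}
Take $\mu=1$ and a rotation invariant $\alpha$. Conjugation with $R_k$ reverses the sign of the $k$th derivation on each side and leaves the others unchanged. So~\eqref{sum} holds term by term, and by covariance it does so for all $\mu$. The canonical momentum of $T^{(k)}$ is therefore $\lambda_kP^{(k)}$. This completes the proof of~(B).

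\subsection{Systems with several tensors}

Let $\mathcal J$ be the real vector space of the canonical momenta of all tensors~\eqref{T}. It is finite-dimensional by~\eqref{fin}. The sets $\{P_0\ge0\}$ and $\{P_0\le0\}$ are closed in $\mathcal J$, are opposite to each other, and meet only at zero. If $\dim\mathcal J\ge2$, they cannot cover the connected set $\mathcal J\setminus\{0\}$. Some tensor then has coefficients $\lambda_k$ of both signs, and~(B) applies to two non-zero terms. Hence \emph{either all canonical momenta of the system are proportional, or it has two energy--momentum tensors with non-zero momenta that commute at all separations and are uncorrelated in the vacuum.}

Different tensors may give different splittings, but the space $\mathcal J$ has a rigid structure. If $P=0$, then all $\lambda_k$ vanish, and so does $M$. So the derivations $\delta_X$ depend only on $P$, and they do so linearly. We may thus define a commutative bilinear product by
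\begin{equation}\label{jordan}
2\,\delta^{P\circ P'}_{Xa}=[\delta^P_X,\delta^{P'}_a]+[\delta^{P'}_X,\delta^P_a],
\end{equation}
where the superscript names the momentum concerned. This is the polarization of $P\circ P=\sum_k\lambda_k^2P^{(k)}$, which lies in $\mathcal J$ by~(B).

If $\lambda_k\ne0$, then $P^{(k)}\in\mathcal J$, and its Lorentz derivations are the $d^{(k)}_X$. Indeed, the difference between the two commutes with translations. It vanishes for $X=L$ by~\eqref{nil}, and hence for all $X$. These $P^{(k)}$ are therefore orthogonal idempotents, so each $P$ lies in an associative subalgebra. By positivity of the energies, a sum of squares vanishes only if each term does. A finite-dimensional commutative real algebra with these two properties satisfies the Jordan identity~\cite{JNW}. So \emph{$\mathcal J$ is a Euclidean Jordan algebra}, and~\eqref{main} gives the spectral decomposition of $P$ in it.

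\section{Conclusion}\label{S5}

Under the hypotheses of Sect.~\ref{S2} we have established the following.
\begin{description}
\item[(i)] The components of the canonical momentum of any tensor~\eqref{T} commute. This needs neither the Heisenberg relations, nor equal-time commutators, nor the finiteness condition~\eqref{fin}.
\item[(ii)] The canonical momentum is essentially self-adjoint. It and the angular momentum are the same real linear combination~\eqref{main} of the generators of commuting positive energy factors of $U$. In particular $(\min\lambda_k)H\le P_0\le(\max\lambda_k)H$.
\item[(iii)] Either $P_\mu=\lambda\Pt_\mu$, so that the Heisenberg relations hold up to one constant factor, or there is a non-zero local energy--momentum tensor that commutes with a non-trivial factor of $U$.
\item[(iv)] Two tensors with linearly independent momenta exist only if the system contains two everywhere commuting, uncorrelated subsystems, each with its own tensor. For any number of tensors, the canonical momenta form a Euclidean Jordan algebra.
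\end{description}

Free fields show that the form of the result cannot be narrowed. For $r$ independent free scalar fields with their usual tensors $T_k$, the tensor $\sum_k\lambda_kT_k$ realizes any prescribed list of distinct real numbers. Nor does decoupling mean that the subsystems generate the whole theory. As noted in~\cite{MZ}, one may pass to the invariants of a symmetry acting on all the factors at once.

The symmetry of $T$ cannot be omitted. Let $\varphi$ be a free scalar field and $A_\nu$ a free Proca field of the same mass. The tensor $\varphi\,\partial_\mu A_\nu-A_\nu\,\partial_\mu\varphi$ has dimension four and is conserved in $\mu$. For a particle at rest, its $i$th spatial charge exchanges the scalar state with the vector state polarized along the $i$th axis, and annihilates the other two polarizations. These charges do not commute, so~(i) fails.

The dimension four cannot be replaced by five. Let $\varphi$ be a free massless scalar field and $F$ the free Maxwell field, and put
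\[
Z_{\mu\nu\kappa}=\varphi\,\partial_\mu F_{\nu\kappa}-F_{\nu\kappa}\,\partial_\mu\varphi,\qquad
T_{\mu\nu}=\partial^\kappa(Z_{\mu\nu\kappa}+Z_{\nu\mu\kappa}).
\]
This tensor is symmetric and conserved, and has dimension five. Integration by parts in~\eqref{charge} gives $\delta_a=0$, while $\delta_X\varphi$ is a non-zero multiple of $X^{\nu\kappa}F_{\nu\kappa}$. So $P=0$ and $M\ne0$, contrary to~\eqref{main}.

Two questions are left open. The proof of~\eqref{V} uses the exponent four in~\eqref{dim} exactly, so it does not cover tensors that exceed this bound by logarithms. Also, one of the $\lambda_k$ may be zero, and for that factor we obtain no local density of $P^{(k)}$. The second gap does not arise if the system has some tensor $\Theta$ of the form~\eqref{T} that obeys the Heisenberg relations. In that case one applies~(B) to $T+c\,\Theta$ with large $c$.

\end{document}
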